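\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\STOP}{\mathit{STOP}}
\newcommand{\SKIP}{\mathit{SKIP}}
\newcommand{\DIV}{\mathit{DIV}}
\newcommand{\tick}{\checkmark}
\newcommand{\ext}{\mathbin{\Box}}
\newcommand{\semi}{\mathbin{;}}
\newcommand{\hide}{\setminus}
\newcommand{\Term}{\mathsf{Term}}
\newcommand{\Endless}{\mathsf{Endless}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Pow}{\mathcal{P}(\Sigma)}
\newcommand{\false}{\mathrm{false}}
\newcommand{\step}[1]{\xrightarrow{#1}}

\title[A Counting Proof for Static Livelock Analysis]
{A Counting Proof of Soundness\\ for Static Livelock Analysis in CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

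\begin{document}

\begin{abstract}
A process livelocks when it runs forever without further communication.
Ouaknine, Palikareva, Roscoe and Worrell gave syntactic rules that exclude
livelock in CSP, even when hiding, renaming and parallel composition occur
inside nested recursions. Their soundness proof goes through a family of
complete ultrametrics and Banach's fixed point theorem. In this paper we prove
the same theorem by counting the events in a single execution. An execution
that contradicted the analysis would contain a recursive call that also
contradicts it, with a smaller count. The argument applies to both the
operational and the denotational semantics, and shows that three side
conditions in the rules can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

The environment of a process sees its communications but not its internal
steps. If the process can reach a state from which internal steps go on forever,
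it is said to \emph{livelock}. In CSP this can happen because a recursion
unfolds without communicating, or because an unending series of communications
has been hidden. The two causes interact: $\mu X.\,a\to(X\hide\{a\})$
communicates before every recursive call, and livelocks all the same.

Ouaknine, Palikareva, Roscoe and Worrell~\cite{OPRW11,OPRW13} designed a static
analysis that accounts for both causes. It assigns to each term $P$ a collection
$\F(P)$ of pairs of sets of events, and their main theorem states that a closed
term with $\F(P)\neq\emptyset$ is livelock-free. To prove it they equip the
semantic domain with one ultrametric for each set of events. They show that
these metrics are complete, that the livelock-free processes form a closed set,
and that the operators satisfy suitable Lipschitz bounds. They then interpret
the rules in four structural inductions, three of them simultaneous, and pass to
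limits at each recursion. The details fill four appendices of~\cite{OPRW13}. We
know of no other proof.

This paper gives a direct one. Suppose that a recursion, guarded by a set $W$ of
events, has an infinite execution containing only finitely many events from $W$.
The rules for $\F$ lead to a recursive call whose own execution is of the same
kind. The guardedness rules show that this call performs strictly fewer events
from $W$. A natural number cannot decrease forever, so there is no such
execution. Proposition~\ref{prop:main} carries this out in one structural
induction, supported by a short lemma on guards. We never compare two processes
or approximate a fixed point, and all we use about recursion is that it can be
unfolded. The same set-up gives a brief proof of the second soundness theorem
of~\cite{OPRW13}, on structurally finite-state processes. The metric statements
of that paper are neither used nor reproved.

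The rules, and the idea of measuring a trace by its events from a chosen set,
are those of~\cite{OPRW13}. They extend the classical guardedness conditions for
CSP~\cite{Ros97} and CCS~\cite{Mil89}. Our Lemma~\ref{lem:endless} is a variant
of the lemmas on infinite traces in~\cite[Section~3]{OPRW13}, adapted to cover
divergences as well. Describing infinite executions in terms of infinite and
terminating executions of subterms is familiar from coinductive big-step
semantics~\cite{LG09}.

Descent along recursive calls is also a familiar idea. It underlies size-change
termination~\cite{LJB01}, and comparing the output of a definition with that of
its recursive calls is the basis of productivity calculi for
streams~\cite{Sij89} and of sized types~\cite{HPS96}. What we add is an
induction hypothesis that makes this reasoning work for the rules
of~\cite{OPRW13}, in which the set being counted changes from one subterm to the
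next.

Later work on CSP includes a different, local analysis of livelock~\cite{COSC18}
and a mechanisation of metric-style fixed point theory~\cite{BW25}. Durier,
Hirschkoff and Sangiorgi~\cite{DHS19} transfer a denotational theorem of Roscoe
on unique solutions to the operational semantics of CCS. There, absence of
divergence is a hypothesis, whereas here it is the conclusion.

\section{CSP: Syntax and Conventions}

Fix a finite set $\Sigma$ of events, and two further labels $\tick$
(termination) and $\tau$ (an internal step). With $a\in\Sigma$,
$A\subseteq\Sigma$ and $R\subseteq\Sigma\times\Sigma$, the terms are
\begin{align*}
P ::={}& \STOP \mid \SKIP \mid a\to P \mid P_1\sqcap P_2 \mid P_1\ext P_2
 \mid P_1\semi P_2 \mid P_1\parallel_A P_2 \mid{}\\
 & P\hide A \mid P[R] \mid X \mid \mu X.\,P \mid \DIV .
\end{align*}
We write $R(U)$ and $R^{-1}(U)$ for the image and preimage of a set $U$. When
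applied to labels, $R$ relates each of $\tick$ and $\tau$ to itself only.

A \emph{word} is a finite or infinite sequence over $\Sigma$. Every word counts
as one of its own prefixes. The number of letters of $w$ that lie in $V$ is
$|w|_V\in\mathbb{N}\cup\{\infty\}$, and $\infty+1=\infty$.

A word $u$ is an \emph{$A$-merge} of $w_1$ and $w_2$ if its letters can be marked
so that those in $A$ carry both of the marks $1$ and $2$, the others carry
exactly one, and the letters marked $i$ spell $w_i$. Thus, if a prefix of $w$ is
an $A$-merge of $w_1$ and $w_2$, then
\begin{equation}\label{eq:merge}
|w_i|_V\le|w|_V \ \text{ for all $V$ and $i$},\qquad |w_1|_A=|w_2|_A .
\end{equation}

We treat hiding and renaming together, writing $f(P)$ for either $P\hide A$ or
$P[R]$. Hiding \emph{takes} a word $v$ to the word $v\hide A$ obtained by
deleting its letters in $A$. Renaming \emph{takes} $v$ to each word related to it
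letter by letter by $R$. Define
\[
V'\rhd_f V \iff
\begin{cases}
V'\cap A=\emptyset \text{ and } V'\subseteq V & \text{if $f$ hides $A$,}\\
R(V')\subseteq V & \text{if $f$ renames by $R$.}
\end{cases}
\]
In both cases $f$ turns each letter in $V'$ into a letter in $V$. Hence, if $f$
takes $v$ to a prefix of $w$, then
\begin{equation}\label{eq:relabel}
|v|_{V'}\le|w|_V \quad\text{whenever } V'\rhd_f V .
\end{equation}

\section{Operational and Denotational Semantics}\label{sec:sem}

Livelock-freedom is defined in~\cite{OPRW13} for two equivalent semantics. We do
not rely on their equivalence. Instead we extract from each the same two sets of
words, and afterwards work only with these. The reader may follow whichever
semantics they prefer.

\subsection{Operational semantics}
A \emph{process} is a closed term. The transitions are generated by
\begin{gather*}
(a\to p)\step{a}p,\qquad \SKIP\step{\tick}\STOP,\qquad
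p_1\sqcap p_2\step{\tau}p_i,\\
\DIV\step{\tau}\DIV,\qquad \mu X.\,P\step{\tau}[(\mu X.\,P)/X]P,
\end{gather*}
and by the following rules, in which $p\step{\gamma}p'$. The rules for $\ext$ and
$\parallel_A$ also hold with the operands exchanged.
\begin{itemize}
\item $p\ext q\step{\tau}p'\ext q$ if $\gamma=\tau$, and
 $p\ext q\step{\gamma}p'$ otherwise.
\item $p\semi q\step{\tau}q$ if $\gamma=\tick$, and
 $p\semi q\step{\gamma}p'\semi q$ otherwise.
\item $p\parallel_A q\step{\gamma}p'\parallel_A q$ if
 $\gamma\notin A\cup\{\tick\}$, and
 $p\parallel_A q\step{\gamma}p'\parallel_A q'$ if $\gamma\in A\cup\{\tick\}$ and
 $q\step{\gamma}q'$.
\item $p\hide A\step{\tau}p'\hide A$ if $\gamma\in A$, and
 $p\hide A\step{\gamma}p'\hide A$ otherwise.
\item $p[R]\step{\beta}p'[R]$ if $\gamma\mathrel{R}\beta$.
\end{itemize}
Branching is finite, and no transition follows a $\tick$. A \emph{run} of $p$ is
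a sequence of consecutive transitions starting at $p$, and its word consists of
its labels in $\Sigma$. The process is \emph{livelock-free} if no run ends in an
infinite sequence of $\tau$'s. Let $\Term(p)$ be the set of words of runs that
end with $\tick$, and let $\Endless(p)$ be the set of words of infinite runs.

\subsection{Denotational semantics}
Let $\Sigma^{*\tick}=\Sigma^*\cup\Sigma^*\tick$. A \emph{process} is now a pair
$p=(T,D)$ with $D\subseteq T\subseteq\Sigma^{*\tick}$, its \emph{traces} and
\emph{divergences}. The set $T$ is non-empty and prefix-closed, $D$ is closed
under extension within $\Sigma^{*\tick}$, and $s\tick\in D$ implies $s\in D$.
The clauses for the operators are recalled in Appendix~\ref{app}, and $\mu$
denotes a least fixed point. The process is \emph{livelock-free} if
$D=\emptyset$. Put
\begin{align*}
\Term(p)&=\{t \mid t\tick\in T-D\},\\
\Endless(p)&=(D\cap\Sigma^*)\cup
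 \{w\in\Sigma^\omega \mid \text{all finite prefixes of $w$ lie in $T$}\}.
\end{align*}

\subsection{Terminating and endless words}
In either semantics, $p$ is livelock-free exactly when $\Endless(p)$ contains no
finite word. In that case $\Endless(p)$ is the set of \emph{infinite traces} of
$p$, the infinite words all of whose finite prefixes $p$ can perform.
(Operationally, apply K\"onig's lemma to the finite runs that spell a prefix of
the given word.) A process is \emph{$V$-fair} if each of its infinite traces has
infinitely many letters in $V$. Therefore
\begin{equation}\label{eq:fair}
p\text{ is livelock-free and $V$-fair}\iff
|w|_V=\infty\text{ for all }w\in\Endless(p).
\end{equation}

An \emph{environment} $\sigma$ maps variables to processes, and $P\sigma$ is the
process obtained by giving the free variables of $P$ these values. The only fact
we need about recursion is that, for $P=\mu Y.\,Q$ and
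$\sigma'=\sigma[Y\mapsto P\sigma]$,
\begin{equation}\label{eq:unfold}
\Term(P\sigma)=\Term(Q\sigma'),\qquad \Endless(P\sigma)=\Endless(Q\sigma').
\end{equation}
Operationally, the sole transition of $P\sigma$ is a $\tau$ to $Q\sigma'$.
Denotationally, the two processes are equal.

The next two lemmas describe the other operators. Operationally they amount to
projecting a run onto the operands. Both are checked, for both semantics, in
Appendix~\ref{app}.

\begin{lem}\label{lem:term}
$\Term(\STOP)$ is empty. Let $t\in\Term(p)$.
\begin{enumerate}
\item If $p=a\to p_1$, then $t=at_1$ with $t_1\in\Term(p_1)$.
\item If $p=p_1\sqcap p_2$ or $p=p_1\ext p_2$, then $t\in\Term(p_i)$ for some $i$.
\item If $p=p_1\semi p_2$ or $p=p_1\parallel_A p_2$, then $t$ is respectively the
 concatenation or an $A$-merge of some $t_1\in\Term(p_1)$ and $t_2\in\Term(p_2)$.
\item If $p=f(p_1)$, then $f$ takes some $t_1\in\Term(p_1)$ to $t$.
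\end{enumerate}
\end{lem}

\begin{lem}\label{lem:endless}
$\Endless(\STOP)$ and $\Endless(\SKIP)$ are empty. Let $w\in\Endless(p)$.
\begin{enumerate}
\item If $p=a\to p_1$, then $w=aw_1$ with $w_1\in\Endless(p_1)$.
\item If $p=p_1\sqcap p_2$ or $p=p_1\ext p_2$, then $w\in\Endless(p_i)$ for
 some $i$.
\item If $p=p_1\semi p_2$, then $w\in\Endless(p_1)$, or $w=tw_2$ with
 $t\in\Term(p_1)$ and $w_2\in\Endless(p_2)$.
\item If $p=p_1\parallel_A p_2$, then a prefix of $w$ is an $A$-merge of words
 $w_1$ and $w_2$. At least one $w_i$ lies in $\Endless(p_i)$, and a $w_i$ that
 does not is finite.
\item If $p=f(p_1)$, then $f$ takes some $w_1\in\Endless(p_1)$ to a prefix of $w$.
\end{enumerate}
\end{lem}

\section{Static Livelock Analysis}\label{sec:static}

Figure~\ref{fig:rules} gives the rules of~\cite[Section~5]{OPRW13}. As in that
paper, the terms being analysed do not contain $\DIV$. We write $\N^0_X$ for the
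\emph{nonexpansive sets} $\N_X$ and $\N^1_X$ for the \emph{contractive sets}
$\mathsf{C}_X$, so that their common clauses can be stated once. The collections
$\G$ and $\F$ are the \emph{guard sets} and the \emph{fair sets}.

\begin{figure}[tp]
\small
\hrule\medskip
For $k\in\{0,1\}$, $\N^k_X(P)=\Pow\times\Pow$ if $X$ is not free in $P$.
Otherwise:
\begin{align*}
\N^0_X(X)&=\{(L,M)\mid L\subseteq M\},\qquad \N^1_X(X)=\emptyset\\
\N^0_X(a\to P)&=\N^0_X(P)\\
\N^1_X(a\to P)&=\N^1_X(P)\cup\{(L,M)\in\N^0_X(P)\mid a\in M\}\\
\N^0_X(P_1\semi P_2)&=\N^0_X(P_1)\cap\N^0_X(P_2)\\
\N^1_X(P_1\semi P_2)&=\N^1_X(P_1)\cap\bigl(\N^1_X(P_2)\cup
  \{(L,M)\in\N^0_X(P_2)\mid M\in\G(P_1)\}\bigr)\\
\N^k_X(P_1\oplus P_2)&=\N^k_X(P_1)\cap\N^k_X(P_2)
  \qquad(\oplus\in\{\sqcap,\ext,\parallel_A\})\\
\N^k_X(f(P))&=\{(L,M)\mid (L,M')\in\N^k_X(P),\ M'\rhd_f M\}\\
\N^k_X(\mu Y.\,Q)&=\{(L,M)\mid (L',M')\in\N^k_X(Q),\ (M',M')\in\N^0_Y(Q),\
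  L\subseteq L',\ M'\subseteq M\}
\end{align*}
\hrule
\begin{align*}
\G(\STOP)&=\Pow,\qquad \G(\SKIP)=\G(X)=\emptyset,\qquad \G(\mu Y.\,Q)=\G(Q)\\
\G(a\to P)&=\G(P)\cup\{V\mid a\in V\}\\
\G(P_1\oplus P_2)&=\G(P_1)\cap\G(P_2)\qquad(\oplus\in\{\sqcap,\ext\})\\
\G(P_1\semi P_2)&=\begin{cases}
  \G(P_1)\cup\G(P_2)&\text{if $P_1$ is closed and $\F(P_1)\ne\emptyset$}\\
  \G(P_1)&\text{otherwise}\end{cases}\\
\G(P_1\parallel_A P_2)&=\begin{cases}
  \G(P_1)\cup\G(P_2)&\text{if each $P_i$ is closed and $\F(P_i)\ne\emptyset$}\\
  \G(P_1)\cap\G(P_2)&\text{otherwise}\end{cases}\\
\G(P\hide A)&=\begin{cases}
  \{V\mid V'\in\G(P),\ V'\cap A=\emptyset,\ V'\subseteq V\}
   &\text{if $P$ is closed and $(\emptyset,\Sigma-A)\in\F(P)$}\\
  \emptyset&\text{otherwise}\end{cases}\\
\G(P[R])&=\{V\mid V'\in\G(P),\ R(V')\subseteq V\}
\end{align*}
\hrule
\begin{align*}
\F(\STOP)&=\F(\SKIP)=\Pow\times\Pow,\qquad \F(X)=\{(U,V)\mid U\subseteq V\}\\
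\F(a\to P)&=\F(P)\\
\F(P_1\oplus P_2)&=\F(P_1)\cap\F(P_2)\qquad(\oplus\in\{\sqcap,\ext,\semi\})\\
\F(P_1\parallel_A P_2)&=(\F(P_1)\cap\F(P_2))\\
 &\qquad\cup\{(U_1\cap U_2,V)\mid (U_1,V)\in\F(P_1),\ (U_2,A)\in\F(P_2)\}\\
 &\qquad\cup\{(U_1\cap U_2,V)\mid (U_1,A)\in\F(P_1),\ (U_2,V)\in\F(P_2)\}\\
\F(f(P))&=\{(U,V)\mid (U,V')\in\F(P),\ V'\rhd_f V\}\\
\F(\mu Y.\,Q)&=\{(U,V)\mid (W,W)\in\N^1_Y(Q)\cap\F(Q),\ W\subseteq V,\
  \text{and $U\subseteq W$ if $\mu Y.\,Q$ is open}\}
\end{align*}
\hrule
\caption{The rules of~\cite{OPRW13}. Sets that appear only to the right of a bar
are existentially quantified.}\label{fig:rules}
\end{figure}

\subsection{Guardedness}
A guard set is one that a process must use in order to terminate.

\begin{lem}\label{lem:guard}
If $V\in\G(P)$ and $t\in\Term(P\sigma)$, then $|t|_V\ge1$.
\end{lem}

\begin{proof}
We use induction on $P$, for all $V$ and $\sigma$, decomposing $t$ by
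Lemma~\ref{lem:term}. The cases $\STOP$, $\SKIP$ and $X$ are vacuous. For
$a\to P_1$ we have $t=at_1$, and either $a\in V$ or $V\in\G(P_1)$. For a choice,
$t$ is a terminating word of one operand and $V$ is a guard set of both. For
$\semi$ and $\parallel_A$, we have $V\in\G(P_i)$ for some $i$, so
$1\le|t_i|_V\le|t|_V$. For $f(P_1)$ there is $V'\in\G(P_1)$ with $V'\rhd_f V$, so
$1\le|t_1|_{V'}\le|t|_V$ by~\eqref{eq:relabel}. For $\mu Y.\,Q$,
use~\eqref{eq:unfold}.
\end{proof}

We read $(L,M)\in\N^k_X(P)$ as a claim about counts: whenever $P$ calls $X$, the
whole execution performs at least $k$ more events from $M$ than the call performs
from $L$. Accordingly, for words $v$ and $w$, write $v\prec_{X,P}w$ if
\[
|v|_L+k\le|w|_M\qquad\text{for all $k\in\{0,1\}$ and all $(L,M)\in\N^k_X(P)$.}
\]

\subsection{Fair sets and descent}
The following proposition traces any failure of a fair pair back to a free
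variable. Note that a single word $v$ satisfies all the inequalities at once.
This is what allows the rules for $\F$ and for $\N^k_X$ to be handled together.

\begin{prop}\label{prop:main}
Let $(U,V)\in\F(P)$, and let $w\in\Endless(P\sigma)$ satisfy $|w|_V<\infty$. Then
there are a free variable $X$ of $P$ and a word $v\in\Endless(\sigma(X))$ such
that
\[ |v|_U<\infty\qquad\text{and}\qquad v\prec_{X,P}w . \]
\end{prop}

\begin{proof}
We use induction on $P$, for all $U$, $V$, $\sigma$ and $w$. The cases $\STOP$
and $\SKIP$ are vacuous. For $P=X$, take $v=w$.

For each operator other than recursion, we decompose $w$ by
Lemma~\ref{lem:endless} and select an operand $P_i$, a word
$w_i\in\Endless(P_i\sigma)$ and a pair $(U',V')\in\F(P_i)$ such that
\begin{enumerate}
\item[(a)] $U\subseteq U'$ and $|w_i|_{V'}<\infty$;
\item[(b)] $v\prec_{X,P_i}w_i$ implies $v\prec_{X,P}w$, for every $v$ and every
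 $X$ free in $P_i$.
\end{enumerate}
The induction hypothesis for $P_i$ then supplies the required $X$ and $v$.

\smallskip\noindent
\emph{Choice, and $P_1\semi P_2$ with $w\in\Endless(P_1\sigma)$.}
Take $w_i=w$ and the pair $(U,V)$. Condition (b) holds because
$\N^k_X(P)\subseteq\N^k_X(P_i)$.

\smallskip\noindent
\emph{Prefix, and the remaining case of $P_1\semi P_2$.}
Here $w=tw_i$, where respectively $t=a$ and $i=1$, or $t\in\Term(P_1\sigma)$ and
$i=2$. Take the pair $(U,V)$. For (b), let $(L,M)\in\N^k_X(P)$. If
$(L,M)\in\N^k_X(P_i)$, then $|v|_L+k\le|w_i|_M\le|w|_M$. If not, then $k=1$,
$(L,M)\in\N^0_X(P_i)$, and respectively $a\in M$ or $M\in\G(P_1)$. Thus
$|t|_M\ge1$, by Lemma~\ref{lem:guard} in the second case, and
$|v|_L+1\le|w_i|_M+|t|_M=|w|_M$.

\smallskip\noindent
\emph{Hiding and renaming.}
Take $(U,V')\in\F(P_1)$ with $V'\rhd_f V$. Then (a) follows
from~\eqref{eq:relabel}. Each $(L,M)\in\N^k_X(P)$ comes from some
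$(L,M')\in\N^k_X(P_1)$ with $M'\rhd_f M$, so~\eqref{eq:relabel} also gives
$|v|_L+k\le|w_1|_{M'}\le|w|_M$.

\smallskip\noindent
\emph{Parallel composition.}
Condition (b) holds for either operand, by~\eqref{eq:merge} and
$\N^k_X(P)\subseteq\N^k_X(P_i)$. Also $|w_i|_V<\infty$ for both $i$. If
$(U,V)\in\F(P_1)\cap\F(P_2)$, take this pair and any $i$ with
$w_i\in\Endless(P_i\sigma)$. Otherwise, up to symmetry, $U=U_1\cap U_2$ with
$(U_1,V)\in\F(P_1)$ and $(U_2,A)\in\F(P_2)$. If $w_1\in\Endless(P_1\sigma)$, take
$i=1$ and $(U_1,V)$. If not, then $w_1$ is finite, $w_2\in\Endless(P_2\sigma)$
and $|w_2|_A=|w_1|_A<\infty$, so we take $i=2$ and $(U_2,A)$.

\smallskip\noindent
\emph{Recursion.}
Let $P=\mu Y.\,Q$, and let $W\subseteq V$ be given by the rule for $\F(P)$, so
that $(W,W)\in\N^1_Y(Q)\cap\F(Q)$. It suffices to prove the statement with $W$ in
place of both $U$ and $V$. Indeed $|w|_W\le|w|_V$, and if $P$ has a free variable
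then $U\subseteq W$. We do so by an inner induction on the natural number
$|w|_W$.

Put $\sigma'=\sigma[Y\mapsto P\sigma]$. By~\eqref{eq:unfold},
$w\in\Endless(Q\sigma')$. The outer hypothesis gives a free variable $Z$ of $Q$
and a word $u\in\Endless(\sigma'(Z))$ with $|u|_W<\infty$ and $u\prec_{Z,Q}w$.

If $Z\ne Y$, take $X=Z$ and $v=u$. For $(L,M)\in\N^k_X(P)$, with $L'$ and $M'$ as
in the rule for recursion,
\[ |v|_L+k\le|v|_{L'}+k\le|w|_{M'}\le|w|_M . \]

If $Z=Y$, then $u\in\Endless(P\sigma)$, and $|u|_W<|w|_W$ because
$(W,W)\in\N^1_Y(Q)$. The inner hypothesis gives a free variable $X$ of $P$ and a
word $v\in\Endless(\sigma(X))$ with $|v|_W<\infty$ and $v\prec_{X,P}u$. Let
$(L,M)\in\N^k_X(P)$, with $L'$ and $M'$ as in the rule. Then
$(M',M')\in\N^0_Y(Q)$, and the same $L'$ and $M'$ show that
$(L,M')\in\N^k_X(P)$. Using first $v\prec_{X,P}u$ and then $u\prec_{Y,Q}w$, we get
\[ |v|_L+k\le|u|_{M'}\le|w|_{M'}\le|w|_M . \qedhere \]
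\end{proof}

The main theorem of~\cite{OPRW13} follows, together with its general form for
open terms.

\begin{thm}\label{thm:main}
Let $P$ be a term not containing $\DIV$, and let $(U,V)\in\F(P)$. If $\sigma(X)$
is livelock-free and $U$-fair for every free variable $X$ of $P$, then $P\sigma$
is livelock-free and $V$-fair. In particular, if $P$ is closed and
$\F(P)\ne\emptyset$, then $P$ is livelock-free.
\end{thm}

\begin{proof}
By~\eqref{eq:fair}, no free variable $X$ of $P$ has a word
$v\in\Endless(\sigma(X))$ with $|v|_U<\infty$. By Proposition~\ref{prop:main},
there is then no $w\in\Endless(P\sigma)$ with $|w|_V<\infty$. Now
apply~\eqref{eq:fair} again.
\end{proof}

\begin{rem}\label{rem:side}
We never used the side conditions in the rules for $\G(P_1\semi P_2)$,
$\G(P_1\parallel_A P_2)$ and $\G(P\hide A)$. They are needed in~\cite{OPRW13}
because guards there must also account for the arbitrary traces that follow a
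divergence, which $\Term$ leaves out. Theorem~\ref{thm:main} therefore remains
true if these three rules always use their first alternative. Then $\G$ no longer
depends on $\F$, and more processes are accepted. For example, let
\[
P=\mu X.\,(Q\semi X),\qquad
Q=(a\to\SKIP)\parallel_\emptyset(\SKIP\sqcap(b\to X)).
\]
Figure~\ref{fig:rules} gives $\G(Q)=\emptyset$, hence
$\N^1_X(Q\semi X)=\emptyset$ and $\F(P)=\emptyset$. Without the side conditions,
$W=\{a,b\}$ lies in $\G(Q)$ and $(W,W)\in\N^1_X(Q\semi X)\cap\F(Q\semi X)$, so
$\F(P)\ne\emptyset$.
\end{rem}

\section{Structurally Finite-State Processes}

A sharper analysis is given in~\cite[Section~6]{OPRW13} for a restricted class of
terms. Its soundness proof there is already a direct induction. We shorten it by
using Lemma~\ref{lem:endless} and by tracking the exact set $I(w)$ of letters
that occur infinitely often in a word $w$.

A term is \emph{sequential} if it contains neither $\DIV$ nor parallel
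composition, and the left operand of every $\semi$ and the operand of every
hiding or renaming is closed. The \emph{structurally finite-state} terms are
built from closed sequential terms by prefixing, the two choices, $\semi$,
$\parallel_A$, hiding and renaming.

Each such term $P$ is assigned a Boolean $\delta(P)$ and a collection $\Phi(P)$
of pairs of sets. For sequential $P$ these are computed exactly from the
transition system: $\delta(P)=\false$ just when $P$ is livelock-free, and in that
case $\Phi(P)$ contains $(I(w),\Sigma-I(w))$ for each infinite trace $w$. For any
other $P$, $\delta(P)=\false$ just when $\delta$ is false on all operands and, if
$P=P_1\hide A$, every $(F,C)\in\Phi(P_1)$ has $F-A\ne\emptyset$. For prefixing,
choice and $\semi$, $\Phi(P)$ is the union of the collections of the operands.
The remaining clauses are
\begin{align*}
\Phi(P_1\parallel_A P_2)&=\{(F,C)\in\Phi(P_1)\cup\Phi(P_2)\mid F\cap A=\emptyset\}\\
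 &\qquad\cup\{(F_1\cup F_2,C)\mid (F_i,C_i)\in\Phi(P_i)\text{ for }i=1,2,\
   (F_1\cup F_2)\cap C=\emptyset,\\
 &\hspace{10em} C=((C_1\cup C_2)\cap A)\cup((C_1\cap C_2)-A)\},\\
\Phi(P_1\hide A)&=\{(F-A,C\cup A)\mid (F,C)\in\Phi(P_1)\},\\
\Phi(P_1[R])&=\{(F,C)\mid (F_1,C_1)\in\Phi(P_1),\ F_1\subseteq R^{-1}(F),\
   F\subseteq R(F_1),\\
 &\hspace{10em} C=\{b\mid R^{-1}(\{b\})\subseteq C_1\}\}.
\end{align*}

\begin{thm}\label{thm:sfs}
Let $P$ be structurally finite-state, with $\delta(P)=\false$. Then $P$ is
livelock-free. Moreover, for each infinite trace $w$ of $P$ there is
$(F,C)\in\Phi(P)$ such that every event of $F$ occurs infinitely often in $w$,
and no event of $C$ does.
\end{thm}

\begin{proof}
We show by induction on $P$ that every $w\in\Endless(P)$ is infinite, and that
$(I(w),C)\in\Phi(P)$ for some $C$ disjoint from $I(w)$. For sequential $P$ this
holds by definition. Otherwise decompose $w$ by Lemma~\ref{lem:endless}, and put
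$I=I(w)$ and $I_i=I(w_i)$. Whenever $w_i\in\Endless(P_i)$, the induction
hypothesis says that $w_i$ is infinite and provides $(I_i,C_i)\in\Phi(P_i)$ with
$I_i\cap C_i=\emptyset$. Note that an infinite prefix of $w$ is $w$ itself.

For prefixing, choice and $\semi$, the word $w$ is an endless word of an operand
preceded by a finite word, so the same pair serves.

For $\parallel_A$, one $w_i$ is infinite, so $w$ is a merge of $w_1$ and $w_2$.
Hence $I=I_1\cup I_2$ and $I_1\cap A=I_2\cap A$. If, say, $w_2$ is finite, then
$I=I_1$ is disjoint from $A$ and $(I_1,C_1)$ serves. If both words are infinite,
an event of $I\cap A$ lies in neither $C_i$, and an event of $I-A$ does not lie
in both. So the set $C$ in the rule is disjoint from $I$.

For hiding, $\delta(P)=\false$ gives $I_1-A\ne\emptyset$. Thus $w_1\hide A$ is
infinite and equals $w$, and $(I_1-A,C_1\cup A)$ serves.

For renaming, $R$ takes the infinite word $w_1$ to $w$. As $\Sigma$ is finite,
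$I_1\subseteq R^{-1}(I)$ and $I\subseteq R(I_1)$. Each $b\in I$ thus has a
preimage outside $C_1$, so the set $C$ in the rule is disjoint from $I$.
\end{proof}

\section{Future Work}

Our proof depends on the semantics only through~\eqref{eq:fair},
\eqref{eq:unfold} and Lemmas~\ref{lem:term} and~\ref{lem:endless}. This suggests
extending it to further operators, such as interrupt, and checking it in a proof
assistant. It would also be useful to learn whether the relaxed rules of
Remark~\ref{rem:side} accept more of the models that arise in practice.

\appendix

\section{Proofs for Section~\ref{sec:sem}}\label{app}

\begin{proof}[Proof of Lemmas~\ref{lem:term} and~\ref{lem:endless}, operational
semantics]
The claims about $\STOP$ and $\SKIP$ are clear. A run of $a\to p_1$ or
$p_1\sqcap p_2$ is one step followed by a run of an operand. A run of
$p_1\ext p_2$ interleaves $\tau$'s of the two operands until one of them performs
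another label, after which only that operand moves. A run of $p_1\semi p_2$
either follows a run of $p_1$ without $\tick$, or follows a run of $p_1$ up to a
$\tick$, which becomes $\tau$, and continues as a run of $p_2$. A run of
$p_1\parallel_A p_2$ interleaves runs of the operands, synchronised on
$A\cup\{\tick\}$. A run of $f(p_1)$ is a relabelled run of $p_1$. In each case an
infinite run has an infinite component, a final $\tick$ comes from the operands
named in Lemma~\ref{lem:term}, and the words are related as stated.
\end{proof}

For the denotational semantics we recall the standard clauses~\cite{Ros97,OPRW13}.
Let $p_i=(T_i,D_i)$. Each operator yields $(T^0\cup D,D)$, with $T^0$ and $D$ as
in the table below. There ${\uparrow}S=\{sr\mid s\in S\cap\Sigma^*,\
r\in\Sigma^{*\tick}\}$. The set $S_1\parallel_A S_2$ consists of the
$(A\cup\{\tick\})$-merges of a member of $S_1$ and a member of $S_2$, and $f(S)$
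consists of the sequences to which $f$ takes members of $S$, leaving $\tick$
unchanged.
\[
\begin{array}{lll}
p & T^0 & D\\ \hline
\STOP & \{\varepsilon\} & \emptyset\\
\SKIP & \{\varepsilon,\tick\} & \emptyset\\
a\to p_1 & \{\varepsilon\}\cup aT_1 & aD_1\\
p_1\sqcap p_2,\ p_1\ext p_2 & T_1\cup T_2 & D_1\cup D_2\\
p_1\semi p_2 & (T_1\cap\Sigma^*)\cup\{ts\mid t\tick\in T_1,\ s\in T_2\}
 & D_1\cup\{ts\mid t\tick\in T_1,\ s\in D_2\}\\
p_1\parallel_A p_2 & T_1\parallel_A T_2
 & {\uparrow}\bigl((D_1\parallel_A T_2)\cup(T_1\parallel_A D_2)\bigr)\\
f(p_1) & f(T_1) & {\uparrow}f(\Endless(p_1))
\end{array}
\]
In the last row, infinite words of $p_1$ contribute to $D$ only when $f$ is a
hiding.

\begin{proof}[Proof of Lemma~\ref{lem:term}, denotational semantics]
Let $t\tick\in T-D$. Then $t\tick\in T^0$, so $t$ is formed in the stated way
from words $t_i$ with $t_i\tick\in T_i$. If one of these traces $t_i\tick$ were
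in $D_i$, then so would be $t_i$ and all its extensions, and the last column
would give $t\tick\in D$. Hence $t_i\in\Term(p_i)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:endless}, denotational semantics]
The claims about $\STOP$, $\SKIP$ and prefixing are immediate. For a choice, a
finite $w$ lies in some $D_i$. An infinite $w$ has infinitely many prefixes in
some $T_i$, and hence all its finite prefixes lie there.

For $p_1\semi p_2$, suppose that $w\notin\Endless(p_1)$. Then no prefix of $w$
lies in $D_1$, and only finitely many lie in $T_1$. So the prefixes $t$ with
$t\tick\in T_1$ are finite in number, and all belong to $\Term(p_1)$. If $w$ is
finite, then $w=tw_2$ for one of them, with $w_2\in D_2$. If $w$ is infinite,
every sufficiently long finite prefix has the form $ts$ with $t$ one of them and
$s\in T_2$. Some $t$ occurs infinitely often, so $w=tw_2$ with all finite
prefixes of $w_2$ in $T_2$.

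For $p_1\parallel_A p_2$ and $f(p_1)$, if $w$ has a prefix in $D$ then the last
column provides the required words. Otherwise $w$ is infinite and all its finite
prefixes lie in $T^0$. Call a \emph{move} a marked event (as in the definition of
a merge), an event, or a pair in $R$, for parallel composition, hiding and
renaming respectively. A sequence of moves spells a word for each operand and a
resulting word. Consider the finite sequences whose operand words lie in the
respective $T_i$ and whose resulting word is a prefix of $w$. They form an
infinite, finitely branching tree, which by K\"onig's lemma has an infinite
branch. Along it the resulting word is a prefix of $w$, at least one operand word
is infinite, and each infinite operand word $w_i$ lies in $\Endless(p_i)$.
\end{proof}

\end{document}
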